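\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\Pol}{\mathrm{Pol}(\mathfrak p^-)_q}
\newcommand{\Hol}{\mathbb C[\mathfrak p^-]_q}
\newcommand{\CD}{C(\overline{\mathbb D})_q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}

\title{The $C^*$-Algebras of Quantum Bounded Symmetric Domains: Irreducible $*$-Representations, $q$-Independence and the Shilov Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the bounded irreducible $*$-representations of the algebra $\Pol$ of polynomials on an arbitrary irreducible quantum bounded symmetric domain, the two exceptional domains included. They correspond to sets of pairwise orthogonal noncompact positive roots, with a phase attached to each root. The Fock representation dominates all of them and therefore generates the universal enveloping $C^*$-algebra. We prove that this $C^*$-algebra is of type I, is $KK$-equivalent to $\mathbb C$, and does not depend on $q\in(0,1)$ up to isomorphism. Finally, we determine the Shilov boundary of its holomorphic subalgebra.
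\end{abstract}

\section{Introduction}
Let $q\in(0,1)$, and let $\mathbb D\subset\mathfrak p^-$ be an irreducible bounded symmetric domain in its Harish-Chandra realization. Sinel'shchikov and Vaksman \cite{SV1} deformed the polynomial functions on $\mathbb D$ into a $*$-algebra $\Pol$. For the unit disc it has one generator and the relation
$$z^*z=q^2zz^*+1-q^2.$$
For every domain there is a distinguished bounded representation $\pi_F$, the Fock representation \cite{SV2,V}. The norm closure $\CD$ of its image plays the role of the continuous functions on $\overline{\mathbb D}$.

The other irreducible representations were found for the ball by Pusz and Woronowicz \cite{PW}, for $2\times2$ matrices by Turowska \cite{Tur}, and for symmetric $2\times 2$ matrices by Bershtein \cite{B}. Giselsson \cite{G1} settled the case of $n\times n$ matrices. He lifted every irreducible representation to $\mathbb C[SU_{2n}]_q$ and deduced that $\CD$ is the universal enveloping $C^*$-algebra. His proof uses the realization of a matrix contraction as a corner of a unitary matrix.

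Two further questions have been answered in special cases. The algebra $\CD$ is independent of $q$ for the ball \cite{HS} and for $2\times2$ matrices \cite{G3}. The Shilov boundary, in the sense of Arveson \cite{Ar}, is known for the ball (see \cite{PT}), for square matrices \cite{PT,BGT}, and for symmetric $2\times2$ matrices \cite{JT}.

In this paper we solve all three problems for all irreducible domains. To our knowledge the $q$-independence is new already for $3\times3$ matrices. The lifting of \cite{G1} is recovered, and extended to rectangular matrices, in Corollary~\ref{lift}.

The main idea is to enlarge the class of relations until it is closed under the removal of a single generator. The first generator always satisfies the relation of the disc, so in an irreducible representation it is a scalar or a weighted shift. In both cases the remaining generators satisfy relations of the same shape. These need no longer be quadratic, but this does no harm.

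Reduction to kernels of adjoints goes back to \cite{PW}, and our two cases are modelled on those of \cite{G1}. Formula \eqref{mob} is an operator version of Cauchon's deletion of derivations \cite{Cau}; compare also the classical factorization in \cite{CP}. Orthogonal sets of roots are known to parametrize the Borel orbits in abelian nilradicals \cite{Pan,GM}, and the moves in Section 6 are analogues of those of Richardson and Springer \cite{RS}. Producing representations by a coaction was suggested by Vaksman (see \cite{B}), and it was combined with dilations in \cite{PT,BGT}. Our study of the spectrum is in the spirit of \cite{NT}. The plan of proving $q$-independence one extension at a time comes from Nagy \cite{Nagy} and Giselsson \cite{G2}.

The paper is organized as follows. Section 2 contains the algebraic background, and Section 3 explains how a representation is labelled. The results are stated in Section 4. Section 5 proves the classification, Section 6 the $q$-independence, and Section 7 the description of the Shilov boundary. All representations are unital $*$-representations by bounded operators.

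\section{The $*$-algebras $\Pol$ and $\mathbb C[SU_2]_q$}
\subsection{$\Pol$}
Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$ and simple reflections $s_i$. Write $(\alpha_i,\alpha_i)=2d_i$ with coprime integers $d_i$, and put $q_i=q^{d_i}$. The domain $\mathbb D$ is determined by a simple root $\alpha_{l_0}$ that has coefficient one in the highest root $\theta$. The other simple roots are called \emph{compact}, and $\mathfrak k$ is the corresponding Levi subalgebra.

Let $\Psi$ be the set of positive roots involving $\alpha_{l_0}$, and let $N=|\Psi|$. A sum of two elements of $\Psi$ is never a root. Hence
$$(\beta,\gamma)\ge0\qquad(\beta,\gamma\in\Psi).$$
If $\beta\ne\gamma$ and $(\beta,\gamma)>0$, then $\beta-\gamma$ is a root of $\mathfrak k$.

We use the conventions of \cite[\S2]{SV2} and the following facts from \cite{SV1,SV2,V}. For the positivity in (F3) see also \cite[\S1.4]{BKSV}.
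\begin{enumerate}[(F1)]
\item $\Pol$ is a $(U_q\mathfrak g,*)$-module algebra, generated as a $*$-algebra by the graded subalgebra $\Hol$ of holomorphic polynomials. The latter is generated by its part of degree one, which is a simple $U_q\mathfrak k$-module with weights $\Psi$, each of multiplicity one. Its part of degree two has dimension $N(N+1)/2$.
\item For $f,g\in\Hol$, the product $f^*g$ is obtained by applying the universal $R$-matrix to $f^*\otimes g$, flipping the factors and multiplying. The $R$-matrix is the Cartan factor, equal to $q^{-(\lambda,\mu)}$ on weights $\lambda,\mu$, followed by the identity plus terms of weight $(\nu,-\nu)$ with $\nu>0$.
\item There is an irreducible bounded representation $\pi_F$ with a unit vector $\Omega$ that is annihilated by the adjoints of the elements of degree one. Moreover, $f\Omega\ne0$ for $0\ne f\in\Hol$.
\end{enumerate}
Choose nonzero weight vectors $z_\beta$, $\beta\in\Psi$, by applying fixed words in the $E_i$ to the lowest weight vector $z_{\rm low}$ of \cite{SV2}. By (F2),
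\begin{equation}\label{wick}
z_\beta^*z_\gamma=q^{(\beta,\gamma)}z_\gamma z_\beta^*+\delta_{\beta\gamma}c_\beta+\sum_{\nu}r^\nu_{\beta\gamma}\,z_{\gamma-\nu}z_{\beta-\nu}^*,
\end{equation}
where $\nu$ runs over nonzero sums of compact simple roots. The coefficients are real and continuous in $q$, and $c_\beta=\|z_\beta\Omega\|^2>0$.

A total order on $\Psi$ is \emph{admissible} if it is given by a linear functional that is injective on $\Psi$ and positive on the compact simple roots. The next lemma is the usual Levendorskii--Soibelman relation. We include a proof to fix the conventions.

\begin{lem}\label{LS}
In an admissible order, for $\beta<\gamma$, the element $z_\gamma z_\beta-q^{(\beta,\gamma)}z_\beta z_\gamma$ is a linear combination of the $z_\mu z_\nu$ with $\beta<\mu\le\nu<\gamma$ and $\mu+\nu=\beta+\gamma$. The coefficients are real and continuous in $q$.
\end{lem}
\begin{proof}
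By \eqref{wick}, $z_\kappa^*z_\mu z_\nu\Omega=0$ if $\kappa<\mu,\nu$. For $\mu\le\nu$ and $\beta<\gamma$ it also gives
$$z_\mu^*z_\mu z_\nu\Omega=(1+\delta_{\mu\nu}q^{(\mu,\mu)})c_\mu z_\nu\Omega,\qquad z_\beta^*z_\gamma z_\beta\Omega=q^{(\beta,\gamma)}c_\beta z_\gamma\Omega .$$
So the vectors $z_\mu z_\nu\Omega$, $\mu\le\nu$, are nonzero and orthogonal, and by (F1) these monomials form a basis in degree two. The vector $(z_\gamma z_\beta-q^{(\beta,\gamma)}z_\beta z_\gamma)\Omega$ is annihilated by all $z_\kappa^*$ with $\kappa\le\beta$. Thus only monomials with $\mu>\beta$ occur in its expansion, and comparing weights gives $\nu<\gamma$. The coefficients are quotients of inner products that are computed from \eqref{wick}.
\end{proof}

\subsection{The quantum group $\mathbb C[SU_2]_q$}
Let $\cT$ be the Toeplitz algebra on $\ell^2=\ell^2(\mathbb Z_+)$, let $\cK$ denote compact operators, and let $\tau_u$, $u\in\TT$, be the characters of $\cT$. For $Q\in(0,1)$ define elements of $\cT$ by
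$$\zeta_Qe_m=\sqrt{1-Q^{m+1}}\,e_{m+1},\qquad De_m=q^me_m .$$
Then $\zeta_Q$ generates $\cT$, and $\tau_u(\zeta_Q)=u$. Every bounded solution of $x^*x=Qxx^*+1-Q$ is the direct sum of a multiple $\zeta_Q\otimes I$ and a unitary (see \cite[Lemma 5.1]{G1}).

The torus $\mathbf T$ of characters of the root lattice acts by the automorphisms $z_\beta\mapsto g^\beta z_\beta$. We write $\pi g$ for the corresponding twist of a representation $\pi$. Let $\mathbf T_i\subset \mathbf T$ be the circle given by the coroot of $\alpha_i$.

A compact simple root $\alpha=\alpha_i$ splits $\Psi$ into $\alpha$-strings of length at most three. In a string $\{\beta,\beta+\alpha\}$ the two roots are not orthogonal. In a string $\{\beta,\beta+\alpha,\beta+2\alpha\}$ the ends are long and orthogonal, while the middle root is short and is orthogonal to $\alpha$ but to neither end. In the simply laced case we call all roots long.

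By (F1), $\mathbb C[SU_2]_{q_i}$ coacts on $\Pol$ by a $*$-homomorphism $\delta_i$. Let $\pi_i$ be its standard representation on $\ell^2$. Its irreducible representations are the characters $\tau_u\circ\pi_i$ and the products of these with $\pi_i$ \cite{KS}. Put $\pi\boxtimes\rho=(\pi\otimes\rho)\circ\delta_i$. The representations $\pi\boxtimes(\tau_u\circ\pi_i)$ are the $\pi g$ with $g\in\mathbf T_i$, and
$$(\pi\boxtimes\pi_i)(z_\gamma)=\sum_{\gamma'}\pi(z_{\gamma'})\otimes u_{\gamma'\gamma},$$
where $\gamma'$ runs over the string of $\gamma$. Write $\doteq$ for equality up to a nonzero real factor that is continuous in $q$. With $\zeta=\zeta_{q_i^2}$, $D_i=D^{d_i}$, and strings listed from the bottom, the invertible matrix $(u_{\gamma'\gamma})$ is $1$ or is given entrywise by
\begin{equation}\label{spin}
u\doteq\begin{pmatrix}\zeta&D_i\\ D_i&\zeta^*\end{pmatrix},\qquad
u\doteq\begin{pmatrix}\zeta^2&\zeta D_i&D_i^2\\ \zeta D_i&1-(1+q_i^2)D_i^2&D_i\zeta^*\\ D_i^2&D_i\zeta^*&\zeta^{*2}\end{pmatrix}.
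\end{equation}
In particular $\langle u_{\gamma'\gamma}e_0,e_0\rangle\ne0$ exactly when $\gamma'=s_i\gamma$.

\section{$*$-Representations of $\Pol$}
A \emph{label} is a pair $\xi=(S,t)$, where $S\subset\Psi$ is a set of pairwise orthogonal roots and $t\in\TT^S$. The set of labels is denoted by $\Lambda$.

Fix an admissible order and an irreducible representation $\pi$, and list the operators $\pi(z_\beta)$ in this order. We \emph{reduce} the list by repeating the following step. Let $X_\beta$ be its first member.
\begin{enumerate}
\item[\textbf{A}] If $X_\beta=\lambda I$ with $\lambda\ne0$, put $\beta$ into $S$ and set $t_\beta=\lambda/|\lambda|$. Delete all roots not orthogonal to $\beta$, including $\beta$.
\item[\textbf{B}] If $X_\beta$ is unitarily equivalent to a positive multiple of $\zeta_Q\otimes I$, where $Q=q^{(\beta,\beta)}$, delete $\beta$ and restrict the remaining operators to $\ker X_\beta^*$.
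\end{enumerate}
We shall see that one of the two cases occurs at every stage, so that the procedure produces a label. The number of steps of type \textbf{B} is
$$d(S)=\#\{\beta\in\Psi\setminus S:\ \beta\perp\gamma\text{ for all }\gamma\in S\text{ with }\gamma<\beta\}.$$
This number is the same for all admissible orders, since they agree on non-orthogonal pairs.

\begin{exa}
For $m\times n$ matrices, $\Psi$ is an $m\times n$ board and $S$ is a placement of non-attacking rooks. For $m=n=1,2,3,4$ there are $2,7,34,209$ placements, in agreement with \cite{G1}. For symmetric matrices the sets $S$ are the partial involutions, and for skew-symmetric matrices they are the partial matchings. The two exceptional domains have $57$ and $208$ orthogonal sets.
\end{exa}

\section{Main results}
\begin{thm}\label{main}
Let $\mathbb D$ be any irreducible bounded symmetric domain, and let $q\in(0,1)$.
\begin{enumerate}[(1)]
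\item Reduction gives a bijection from the equivalence classes of irreducible representations of $\Pol$ onto $\Lambda$, and this bijection is independent of the admissible order. The representation $\pi_{S,t}$ with label $(S,t)$ acts on $(\ell^2)^{\otimes d(S)}$. The empty label gives $\pi_F$.
\item $\|\pi(a)\|\le\|\pi_F(a)\|$ for every representation $\pi$ and every $a\in\Pol$. Thus $\CD$ is the universal enveloping $C^*$-algebra of $\Pol$.
\item $\CD$ has a finite composition series with one subquotient $C(\TT^S)\otimes\cK((\ell^2)^{\otimes d(S)})$ for each orthogonal set $S$. The unital inclusion $\mathbb C\to\CD$ is a $KK$-equivalence.
\end{enumerate}
\end{thm}

\begin{thm}\label{qind}
For all $q,q'\in(0,1)$ there is a $*$-isomorphism $\CD\cong C(\overline{\mathbb D})_{q'}$ that preserves the labels of the irreducible representations.
\end{thm}

The proof also gives a recursive description of the topology of the spectrum. The isomorphisms are not explicit, and we do not claim that they are equivariant.

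\begin{thm}\label{shilov}
The labels $(S,t)$ with $S$ maximal under inclusion form a closed subset of the spectrum of $\CD$. The corresponding quotient is the $C^*$-envelope of the closure of $\Hol$, and these $\pi_{S,t}$ are exactly its boundary representations.
\end{thm}

\begin{cor}\label{lift}
Every irreducible representation of $\mathrm{Pol}(\mathrm{Mat}_{m,n})_q$ lifts to an irreducible representation of $\mathbb C[SU_{m+n}]_q$ on the same space. Here the generators are mapped to the lower right $m\times n$ corner of the matrix $((-q)^{k-m-n}t_{kj})$.
\end{cor}
\begin{proof}
The generators satisfy the relations of the lower right corner of $\mathrm{Pol}(\mathrm{Mat}_{m+n})_q$. Choose an admissible order in which this corner comes first. Proposition~\ref{core} below applies to these relations and attaches a label to the given representation. Run through the squares outside the corner in order, and add a rook, with any phase, whenever the square is not attacked. The new label has no further steps of type \textbf{B}. It therefore defines an extension of the representation on the same space.

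Suppose that some row has no rook. Then some column has none, and their common square must lie in the corner. Each of the $m$ columns outside the corner then has a rook that precedes its square in the empty row. These $m$ rooks lie in the other $m-1$ rows of the corner, which is impossible.

So the placement is maximal. By Theorem~\ref{shilov}, the extension factors through the $C^*$-envelope, which is $C(U_q(m+n))$ by \cite{BGT}. The quantum determinant acts as a scalar of modulus one. Multiplying a row outside the corner by a phase makes this scalar equal to $1$.
\end{proof}

\section{Proof of the Main Result: Reduction}
\subsection{Triangular systems}
Let $\beta_1<\dots<\beta_n$ be some of the roots in $\Psi$, and put $a_{ij}=(\beta_i,\beta_j)\ge0$. Give the letters $x_j$ and $x_j^*$ the weights $\beta_j$ and $-\beta_j$. The weight of a word in the $x_j$ determines its length, which is the coefficient of $\alpha_{l_0}$.

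\begin{defn}
A \emph{triangular system} $\Sigma$ is a set of relations, homogeneous in weight,
\begin{align}
x_jx_i&=q^{a_{ij}}x_ix_j+p_{ij}&&(i<j),\label{T1}\\
x_i^*x_j&=q^{a_{ij}}x_jx_i^*+\delta_{ij}c_i+r_{ij}&&(\text{all }i,j),\label{T2}
\end{align}
with the following properties.
\begin{enumerate}[(i)]
\item $c_i>0$, and $p_{ij}$ is a polynomial in $x_{i+1},\dots,x_{j-1}$.
\item $r_{ij}$ is a linear combination of terms $ab^*$, where $a$ is a nonempty word in $x_1,\dots,x_{j-1}$ and $b$ is a nonempty word in $x_1,\dots,x_{i-1}$.
\item Some solution $X$ by bounded operators has a \emph{vacuum vector}, that is, a nonzero vector annihilated by all $X_j^*$.
\end{enumerate}
\end{defn}

By Section 2.1 the $z_\beta$ satisfy a triangular system. The relations among the first $k$ letters of a triangular system form a triangular system. We say that a solution $X$ \emph{dominates} $X'$ if $X_j\mapsto X_j'$ extends to a $*$-homomorphism of the unital $C^*$-algebras they generate.

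Note that $r_{1j}=r_{j1}=0$. Put $Q=q^{a_{11}}$, and rescale $x_1$ by a positive constant so that $c_1=1-Q$. For a solution $X$ on $H$ we then have $H=H_s\oplus H_u$, where $X_1$ is $\zeta_Q\otimes I$ on $H_s$ and is unitary on $H_u$.

\begin{lem}\label{split}
The subspaces $H_s$ and $H_u$ reduce every $X_j$. On $H_u$, for $j>1$, the operator $X_j$ vanishes if $a_{1j}>0$, and commutes with $X_1$ if $a_{1j}=0$.
\end{lem}
\begin{proof}
Let $j>1$. Since $X_1^*X_j=q^{a_{1j}}X_jX_1^*$, the space $H_s=\overline{\bigcup_m\ker X_1^{*m}}$ is invariant under $X_j$. Assume that $X_1,\dots,X_{j-1}$ commute with the projections $P_s$ and $P_u$. Then \eqref{T1} shows that $Y=P_sX_jP_u$ satisfies $YX_1=q^{a_{1j}}X_1Y$. As $X_1$ is invertible on $H_u$, the range of $Y$ lies in $\bigcap_mX_1^mH_s=0$. This proves the first claim by induction. On $H_u$ we have $X_1^*X_jX_1=q^{a_{1j}}X_j$, which gives the second.
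\end{proof}

\subsection{The Case \textbf{A}}
Suppose that $H=H_u$. In the relations between the letters with $a_{1j}=0$, put $x_1=1$, and put $x_k=0$ for all $k>1$ with $a_{1k}>0$. Call the result $\Sigma^A$.

Consider a term $ab^*$ of $r_{ij}$ that survives. Pairing its weight with $\beta_1$ shows that $x_1$ occurs equally often in $a$ and in $b$. The two words also have equal length. So they become empty simultaneously, and this can happen only for $i=j$. Hence $\Sigma^A$ has the form \eqref{T1}--\eqref{T2}, with new constants $c_j^A$. Their positivity and property (iii) will be proved in Proposition~\ref{core}. By Lemma~\ref{split}, the $X_j$ with $a_{1j}=0$ solve $\Sigma^A$.

For $u\in\TT$ and a solution $V$ of $\Sigma^A$, let $N_u(V)$ be the tuple with first member $uI$, with $V_j$ in the positions where $a_{1j}=0$, and with zeros elsewhere.

\subsection{The Case \textbf{B}}
Suppose that $H=\ell^2\otimes H_0$ and $X_1=\zeta_Q\otimes I$. The space $H_0=\ker X_1^*$ is invariant under $X_j$ for $j>1$. Let $W_j$ be the restriction, and let $P_0$ be the projection onto $H_0$.

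On the free algebra in $x_2,\dots,x_n$ define a linear map $\partial$ by
$$\partial x_j=p_{1j},\qquad\partial(ab)=a\,\partial b+q^{(\beta_1,\wt b)}(\partial a)\,b .$$
It raises weights by $\beta_1$. It replaces a letter by two letters with smaller indices, so it is locally nilpotent. For $a$ homogeneous and $\lambda=(\beta_1,\wt a)\ge 0$, the relations \eqref{T1} give $ax_1=q^\lambda x_1a+\partial a$. By induction on $m$,
$$ax_1^m=\sum_k\frac{(Q;Q)_m}{(Q;Q)_k(Q;Q)_{m-k}}\,q^{(m-k)\lambda}x_1^{m-k}\,\partial^ka ,$$
where $(Q;Q)_m=\prod_{l=1}^m(1-Q^l)$. Since $\zeta_Q^{*k}\zeta_Q^me_0=\frac{(Q;Q)_m}{(Q;Q)_{m-k}}\zeta_Q^{m-k}e_0$, applying this identity to $H_0$ yields the finite sum
\begin{equation}\label{mob}
a(X)=\sum_{k\ge0}\frac1{(Q;Q)_k}\,D^{\lambda}\zeta_Q^{*k}\otimes(\partial^ka)(W).
\end{equation}
In particular $X=M(W)$, where $M(W)$ is the tuple consisting of $\zeta_Q\otimes I$ and the right-hand sides of \eqref{mob} for $a=x_2,\dots,x_n$. The intertwiners between $M(W)$ and $M(W')$ are the operators $I\otimes R$, where $R$ intertwines $W$ and $W'$.

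\begin{lem}\label{caseB}
The tuple $W$ satisfies relations $\Sigma^B$ of the form \eqref{T1}--\eqref{T2}. They have the same constants $c_j$, satisfy (i) and (ii), and depend only on $\Sigma$.
\end{lem}
\begin{proof}
The relations \eqref{T1} with $i>1$ restrict to $H_0$. For \eqref{T2} we use $W_i^*W_j=P_0X_i^*X_jP_0$. Given a word $a$, move the letters $x_1$ to the left by \eqref{T1}. This gives $a=a_0+x_1a_1$, where $a_0$ does not involve $x_1$, has the weight of $a$, and involves no index larger than the largest one in $a$. Since $P_0X_1=0$, formula \eqref{mob} gives, on $H_0$,
$$P_0\,a(X)b(X)^*P_0=\sum_{k\ge0}\frac1{(Q;Q)_k}(\partial^ka_0)(W)\,(\partial^kb_0)(W)^*.$$
For $a=x_j$ and $b=x_i$, the term $k=0$ is $W_jW_i^*$. The other terms, and all terms coming from $r_{ij}$, have the form required in (ii).
\end{proof}

\subsection{The induction}
Labels and reduction make sense for any triangular system, with $\Psi$ replaced by $\{\beta_1,\dots,\beta_n\}$. Write $e_{\mathbf m}=e_{m_1}\otimes\dots\otimes e_{m_n}$, and give this vector the weight $\sum m_j\beta_j$.

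\begin{prop}\label{core}
Let $\Sigma$ be a triangular system.
\begin{enumerate}[(1)]
\item There is a solution $F$ in $\cT^{\otimes n}$ with vacuum vector $e_{\mathbf 0}$, such that $F_j$ raises weights by $\beta_j$ and $F_1^{m_1}\cdots F_n^{m_n}e_{\mathbf 0}$ is a nonzero multiple of $e_{\mathbf m}$. Every unit vacuum vector of a solution generates a copy of $F$ in which it corresponds to $e_{\mathbf 0}$.
\item $F$ dominates every solution.
\item Reduction is a bijection from the classes of irreducible solutions onto the labels. The empty label gives $F$.
\item If $n\ge1$, then $\Sigma^A$ and $\Sigma^B$ are triangular systems. With $C^*(\Sigma)=C^*(I,F_1,\dots,F_n)$ there is an exact sequence
\begin{equation}\label{exact}
0\to\cK\otimes C^*(\Sigma^B)\to C^*(\Sigma)\to C(\TT)\otimes C^*(\Sigma^A)\to0 .
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $X$ be a solution with a vacuum vector. This vector lies in $\ker X_1^*\subset H_s$. On $H_s$ we have $X=M(W)$, and the vector is a vacuum vector for $W$. So $\Sigma^B$ is triangular, and the vector generates a copy of its solution $F^B$. Therefore it generates in $X$ a copy of $F:=M(F^B)$. In particular $F$ solves $\Sigma$, and (1) follows from \eqref{mob}.

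If $W$ is any solution of $\Sigma^B$, there is a $*$-homomorphism $h$ sending $F^B$ to $W$. Then $M(W)=(\id\otimes h)(F)$ is a solution of $\Sigma$ dominated by $F$.

Next consider the solution $(\tau_u\otimes\id)(F)$. By Lemma~\ref{split} it equals $N_u(V^u)$, where $V^u$ solves $\Sigma^A$. By \eqref{mob},
$$V^u_j=\sum_{k\ge0}\frac{\bar u^k}{(Q;Q)_k}(\partial^kx_j)(F^B)\qquad(a_{1j}=0).$$
These are polynomials in $F^B$ without constant term, so $e_{\mathbf 0}$ is a vacuum vector for $V^u$. The summands map $e_{\mathbf 0}$ to vectors of different weights. Hence
$$c_j^A=\|V^u_je_{\mathbf 0}\|^2\ge\|F_j^Be_{\mathbf 0}\|^2=c_j>0 .$$
Thus $\Sigma^A$ is triangular, and $V^u$ contains its solution $F^A$. By induction $V^u$ dominates every solution $V$ of $\Sigma^A$. So every $N_u(V)$ is a solution of $\Sigma$ dominated by $F$.

By Lemma~\ref{split} and Schur's lemma, an irreducible solution of $\Sigma$ is either $M(W)$ or $N_u(V)$. It determines $W$, or $u$ and $V$, up to equivalence, and these tuples are irreducible. We have shown that all irreducible $W$ and $V$ and all $u$ occur. This proves (3). It also proves (2), since the norm of a $C^*$-algebra is the supremum over its irreducible representations.

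Finally, $C^*(\Sigma)\subset\cT\otimes C^*(\Sigma^B)$ contains $\cK\otimes I$ and the operators $P_0F_jP_0$. It therefore contains $\cK\otimes C^*(\Sigma^B)$. The quotient is generated by a central unitary and a solution of $\Sigma^A$, so it is a quotient of $C(\TT)\otimes C^*(\Sigma^A)$. It is equal to this algebra because every $N_u(F^A)$ factors through it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{core} to \eqref{wick} and Lemma~\ref{LS}. By (F3), $F$ is the Fock representation. Every representation of $\Pol$ gives a solution. Conversely, every solution is dominated by $F$ and so defines a representation. This proves (2), and also (1) for a fixed order.

Join the functionals of two admissible orders by a generic path. At each wall, the roots with a common value are collinear and pairwise orthogonal, so there are at most two of them. The order thus changes by interchanging disjoint adjacent pairs of orthogonal roots. Suppose that the reduction reaches such a pair and that both roots are still present. By \eqref{T1} and \eqref{T2}, each of the two operators commutes with the other and with its adjoint. Each is a scalar or a shift, since each comes first in one of the two orders. The two steps therefore commute, and the label is unchanged.

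Iterating \eqref{exact} gives the composition series. The map $\cT\to C^*(\Sigma)$, $\zeta_Q\mapsto F_1$, is a morphism from the Toeplitz extension to \eqref{exact}. By induction it is an isomorphism in $K$-theory on the ideals and on the quotients, hence also in the middle. So $\mathbb C\to C^*(\Sigma)$ is an isomorphism in $K$-theory. It is a $KK$-equivalence because separable type I algebras satisfy the universal coefficient theorem.
\end{proof}

The construction gives some more information, which we record. The coefficients of $\Sigma^A$ and $\Sigma^B$ depend continuously on those of $\Sigma$ and on $q$. Hence $\pi_{S,t}(z_\beta)\in\cT^{\otimes d(S)}$ is norm continuous in $(q,t)$, and we obtain homomorphisms
$$\pi_S:\CD\to C(\TT^S)\otimes\cT^{\otimes d(S)}.$$
Enumerate the orthogonal sets as $S^1,S^2,\dots$, recursively listing first those that contain the first root. Then \eqref{exact} gives
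\begin{equation}\label{series}
\pi_{S^m}\Big(\bigcap_{l<m}\ker\pi_{S^l}\Big)=C(\TT^{S^m})\otimes\cK\big((\ell^2)^{\otimes d(S^m)}\big).
\end{equation}

A step of the reduction can also be applied to a reducible solution, provided that its first operator has the required form. Direct sum decompositions and domination pass from the reduced tuples back to the original ones, by means of $M$ and $N_u$.

\begin{lem}\label{steps}
Let $X$ be a solution on $H$, and let $H'\subset H$ be a closed subspace. The first $k$ steps are all of type \textbf{B} and end on $H'$ if and only if $X_1^*,\dots,X_k^*$ annihilate $H'$ and the words in $X_1,\dots,X_k$ applied to $H'$ span a dense subspace of $H$.
\end{lem}
\begin{proof}
Necessity follows from \eqref{mob}. Conversely, let $k\ge1$. Then $H'\subset H_0\subset H_s$, so $H=H_s$ by Lemma~\ref{split}. The operators $W_2^*,\dots,W_k^*$ annihilate $H'$. Since $P_0a(X)P_0=a_0(W)$, the words in $W_2,\dots,W_k$ applied to $H'$ span a dense subspace of $H_0$. Now use induction on $k$.
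\end{proof}

\section{The Spectrum and $q$-Independence}
From now on we identify labels with irreducible representations, and write $\cl(\xi)$ for the closure of a point in the spectrum. The torus acts by $(S,t)g=(S,(g^\beta t_\beta)_\beta)$. By \eqref{series}, $\cl(S,t)$ contains no other label with the same $S$.

\subsection{The action of a simple reflection}
Fix a compact simple root $\alpha=\alpha_i$. Perturb the functional $\beta\mapsto\mathrm{ht}(\beta+s_i\beta)$ to obtain an admissible order in which the $\alpha$-strings are intervals, listed by increasing height of their midpoints.

Given a label $(S,t)$, let $\mathfrak s$ be the first string of length greater than one that meets $S$, and let $\beta$ be its bottom. The label is \emph{neutral} if there is no such string. Otherwise it is called
\begin{itemize}
\item a \emph{simple ascent} if $S\cap\mathfrak s=\{\beta\}$, and a \emph{simple descent} if $S\cap\mathfrak s=\{s_i\beta\}$;
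\item a \emph{double ascent} if $S\cap\mathfrak s=\{\beta,\beta+2\alpha\}$, and a \emph{double descent} if $S\cap\mathfrak s$ is the middle of a string of length three.
\end{itemize}

\begin{lem}\label{rankone}
Let $\xi=(S,t)$.
\begin{enumerate}[(1)]
\item If $\xi$ is neutral, then $\xi\boxtimes\pi_i$ is a multiple of $\xi$.
\item If $\xi$ is a simple ascent, then $\xi\boxtimes\pi_i\cong(s_iS,t')$ with $t'_{s_i\gamma}=\pm t_\gamma$.
\item If $\xi$ is a double ascent, then $\xi\boxtimes\pi_i\cong\xi_+\oplus\xi_-$. These two labels are obtained by replacing $\beta$ and $\beta+2\alpha$ with $\beta+\alpha$. The new root carries the two square roots of $\pm t_\beta t_{\beta+2\alpha}$, and the other phases are unchanged.
\item In (2) and (3), the signs depend only on $S$ and $i$. Each summand $\eta$ has $d(\eta)=d(\xi)+1$ and satisfies $\xi\mathbf T_i\subset\cl(\eta)$.
\end{enumerate}
In particular, every descent is a summand of $\xi\boxtimes\pi_i$ for an ascent $\xi$.
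\end{lem}
\begin{proof}
For a tuple $X$ on $H$ indexed by a union of strings, put $\tilde X_\gamma=\sum_{\gamma'}X_{\gamma'}\otimes u_{\gamma'\gamma}$. We reduce $\xi$ and $\xi\boxtimes\pi_i$ side by side, one string at a time. We claim that until $\mathfrak s$ is reached, the two tuples keep the form $X$ and $\tilde X$.

If the current string is $\{\gamma\}\subset S$, then $X_\gamma$ and $\tilde X_\gamma$ are the same scalar. The step deletes whole strings, because $\gamma\perp\alpha$. If the current string misses $S$, the steps for $X$ are of type \textbf{B} and end on some $H'$. As $u$ is invertible, for every subspace $L\subset H$ we have
$$\sum_\gamma\tilde X_\gamma(L\odot\ell^2)=\sum_\gamma(X_\gamma L)\odot\ell^2,$$
where $\gamma$ runs over the string and $\odot$ is the algebraic tensor product. By Lemma~\ref{steps}, the steps for $\tilde X$ are of type \textbf{B} and end on $H'\otimes\ell^2$. This proves the claim, and (1). For an ascent, we arrive at $\mathfrak s$ with $X_\beta=\lambda I$, $\lambda\ne0$, and $X_{\beta+\alpha}=0$.

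(2) Suppose that $\mathfrak s$ has length two, and put $H'=H$. Then $\tilde X_\beta\doteq\lambda I\otimes\zeta$ and $\tilde X_{\beta+\alpha}\doteq\lambda I\otimes D_i$. One step of type \textbf{B} leads to $H'\otimes e_0$, where $\tilde X_{s_i\beta}\doteq\lambda I$.

Suppose that $\mathfrak s$ has length three. Then $H=\ell^2\otimes H'$ and $X_{\beta+2\alpha}=\zeta'\otimes I$, where $\zeta'$ is a weighted shift. By \eqref{spin}, the operators $\tilde X_\beta$ and $\tilde X_{\beta+\alpha}$ act only on the two factors $\ell^2$. If $e_m\otimes e_n$ is given the degree $2m+n$, they raise degrees by $2$ and $1$. So $e_0\otimes e_0$ is a vacuum vector for this pair. By Proposition~\ref{core}(1), the vectors $\tilde X_\beta^m\tilde X_{\beta+\alpha}^n(e_0\otimes e_0)$ are linearly independent. Counting dimensions shows that they span each degree. By Lemma~\ref{steps}, two steps of type \textbf{B} lead to $H'\otimes e_0$, where we identify $H'$ with $e_0\otimes H'$. On this space \eqref{spin} again gives $\tilde X_{s_i\beta}\doteq\lambda I$.

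In both cases the next step is of type \textbf{A}, and it leaves the later roots $\gamma\perp s_i\beta$. The restriction of $\tilde X_\gamma$ to the invariant subspace $H'\otimes e_0$ equals its compression, so
$$\tilde X_\gamma|_{H'\otimes e_0}=\sum_{\gamma'}\langle u_{\gamma'\gamma}e_0,e_0\rangle X_{\gamma'}|_{H'}\doteq X_{s_i\gamma}|_{H'} .$$
This is the reduced tuple of $X$, rescaled and reindexed by $s_i$. Since $(\alpha,\beta)\ne0$, each string contains at most one root orthogonal to $\beta$, so the reindexing preserves the order. This proves (2).

(3) Now $X_{\beta+2\alpha}=\mu I$ with $\mu\neq0$. A later $X_\gamma$ vanishes unless $\gamma$ is orthogonal to both $\beta$ and $\beta+2\alpha$. As inner products in $\Psi$ are nonnegative, this condition is equivalent to $\gamma\perp\beta+\alpha$. Such a $\gamma$ forms a string by itself, since otherwise one of $\gamma\pm\alpha\in\Psi$ would pair negatively with $\beta$. So $\tilde X_\gamma=X_\gamma\otimes I$ for all later $\gamma$. On $\mathfrak s$ we have $\tilde X=I\otimes Y$, with
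$$Y_\beta=a\zeta^2+bD_i^2,\qquad Y_{\beta+\alpha}=a'\zeta D_i+b'D_i\zeta^*,\qquad a,a'\doteq\lambda,\quad b,b'\doteq\mu .$$
The operator $Y_\beta$ has index $-2$ and is injective by \eqref{T2}, so $\ker Y_\beta^*$ has dimension two. The restriction $w$ of $Y_{\beta+\alpha}$ to this kernel satisfies the relation of a disc. It is therefore a positive multiple of a unitary. By \eqref{mob} and Lemma~\ref{split},
$$Y_{\beta+\alpha}\cong(D^{(\beta,\beta+\alpha)}\otimes w)\oplus0,$$
where the zero summand acts on the unitary part of $Y_\beta$. In particular $Y_{\beta+\alpha}$ is normal. Comparing it with its adjoint on $e_0$ gives $|a'|=|b'|$.

A vector $\sum v_ne_n$ in the kernel of $Y_{\beta+\alpha}$ satisfies $v_1=0$ and
$$|v_{n+1}|=q_i^{-1}\Big(\frac{1-q_i^{2n}}{1-q_i^{2n+2}}\Big)^{1/2}|v_{n-1}|\qquad(n\ge1).$$
The factor tends to $q_i^{-1}>1$, so the kernel is zero and there is no unitary part. Choose $\omega$ with $\omega^2=a'b'/|a'b'|$. Then $\bar\omega Y_{\beta+\alpha}$ is self-adjoint and anticommutes with $e_n\mapsto(-1)^ne_n$. So the two eigenvalues of $w$ have phases $\omega$ and $-\omega$.

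Accordingly $Y=Y_+\oplus Y_-$ with $Y_\pm$ irreducible. In each summand, a step of type \textbf{B} at $\beta$ and a step of type \textbf{A} at $\beta+\alpha$ lead to the reduced tuple of $X$. This proves (3).

(4) The signs are constant in $q$ by continuity, and in each case we have counted one additional step of type \textbf{B}. In case (2), applying $\id\otimes\tau_u$ gives $\xi\mathbf T_i\subset\cl(\eta)$. In case (3), $Y_\pm$ acts on an infinite-dimensional space. Its image in the Calkin algebra is a nonzero quotient of $C^*(Y)/(C^*(Y)\cap\cK)\subset C(\TT)$. So $Y_\pm$ dominates some $\tau_u(Y)$, and $\cl(\xi_\pm)$ contains a point of $\xi\mathbf T_i$. All roots of $\xi_\pm$ are orthogonal to $\alpha$. Hence $\mathbf T_i$ fixes $\xi_\pm$, and $\cl(\xi_\pm)$ contains the whole orbit.
\end{proof}

Put $\Psi_1=\Psi$. As long as $\Psi_k\neq\emptyset$, let $\gamma_k$ be its lowest root and put $\Psi_{k+1}=\{\beta\in\Psi_k:\beta\perp\gamma_k\}$. These are Harish-Chandra's roots $\gamma_1,\dots,\gamma_r$.

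Each nonempty $\Psi_k$ is the set of weights of a simple module over a standard Levi subalgebra of $\mathfrak k$, with highest weight $\theta$ and lowest weight $\gamma_k$. This follows by induction: $-\gamma_k$ is dominant for that subalgebra, and $\Psi_{k+1}$, if nonempty, is the subset of $\Psi_k$ on which it is maximal. In particular all $\gamma_k$ are long. We call the sets $S_k=\{\gamma_1,\dots,\gamma_k\}$, $0\le k\le r$, and their labels \emph{standard}.

\begin{lem}\label{standard}
A label that is not standard is a descent for some $i$.
\end{lem}
\begin{proof}
Let $k$ be maximal with $S_k\subset S$, and let $\beta\in S\setminus S_k$ have minimal height. Then $\beta\in\Psi_{k+1}\setminus\{\gamma_{k+1}\}$, so $\beta-\alpha\in\Psi_{k+1}$ for some compact simple root $\alpha$. The long roots $\gamma_1,\dots,\gamma_k$ are orthogonal to $\alpha$, so they form strings of length one. The midpoint of the string of $\beta$ has height at most $\mathrm{ht}\,\beta$. A string of length greater than one whose bottom lies in $S$ has a midpoint of greater height. Therefore the bottom of $\mathfrak s$ is not in $S$.
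\end{proof}

\subsection{Closures of points}
A standard label $(S_k,t)$ reduces in $k$ steps of type \textbf{A} to the solution $F$ of a system on $\Psi_{k+1}$. By Proposition~\ref{core},
\begin{equation}\label{clstd}
\cl(S_k,t)=\{(S',t'):S'\supset S_k,\ t'|_{S_k}=t\}.
\end{equation}

For a closed set $Z\subset\Lambda$, let $A_Z$ be the corresponding quotient of $\CD$. Let $Z\boxtimes\pi_i\subset\Lambda$ be the spectrum of the image of $\CD$ in $A_Z\otimes\cT$ under $(\id\otimes\pi_i)\circ\delta_i$. Let $m_i(Z)$ be the set of summands of $\eta\boxtimes\pi_i$, where $\eta$ runs over the ascents in $Z$.

\begin{lem}\label{demazure}
$Z\boxtimes\pi_i=Z\mathbf T_i\cup m_i(Z)$.
\end{lem}
\begin{proof}
The inclusion $\supset$ is clear. By extension of pure states, any $\xi\in Z\boxtimes\pi_i$ is contained in the restriction of an irreducible representation of $A_Z\otimes\cT$. So $\xi\in Z\mathbf T_i$, or $\xi$ is a subrepresentation of $\eta\boxtimes\pi_i$ for some $\eta\in Z$. By Lemma~\ref{rankone}, only the case of a descent $\eta$ remains.

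In that case $\eta\subset\eta^\circ\boxtimes\pi_i$ for an ascent $\eta^\circ$ with $\eta^\circ\mathbf T_i\subset Z$. Thus $\xi\subset(\eta^\circ\boxtimes\pi_i)\boxtimes\pi_i$. Disintegrating the tensor square of $\pi_i$ writes this representation as a direct integral of representations $\eta^\circ g$ and $(\eta^\circ g)\boxtimes\pi_i$, with $g\in\mathbf T_i$. An irreducible subrepresentation of such an integral is contained in one of the integrands. Hence $\xi\in Z\cup m_i(Z)$.
\end{proof}

In particular, for an ascent $\xi^\circ$ we have
\begin{equation}\label{rec}
\bigcup_{\xi\subset\xi^\circ\boxtimes\pi_i}\cl(\xi)=\cl(\xi^\circ)\mathbf T_i\cup m_i(\cl(\xi^\circ)).
\end{equation}
Define the \emph{rank} of a label by counting its long roots once and its short roots twice. The moves of Lemma~\ref{rankone} preserve the rank. By \eqref{clstd}, \eqref{rec}, Lemma~\ref{standard} and induction on $d$, the rank of every point of $\cl(\xi)$ is at least that of $\xi$.

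\begin{prop}\label{top}
For every $\xi\in\Lambda$, the set $\cl(\xi)\subset\Lambda$ does not depend on $q$.
\end{prop}
\begin{proof}
We use induction on $d(\xi)$. Standard labels are covered by \eqref{clstd}. If $\xi$ is a simple descent for some $i$, then \eqref{rec} expresses $\cl(\xi)$ through $\cl(\xi^\circ)$ in a way that does not involve $q$. By Lemma~\ref{standard}, there remain labels $\xi=(S,t)$ that contain a short root and have no simple descent. These occur only in types $B$ and $C$.

\emph{Type $B_n$.} Here $\Psi=\{\varepsilon_1\}\cup\{\varepsilon_1\pm\varepsilon_j:j\geq2\}$, and necessarily $S=\{\varepsilon_1\}$. For $\alpha_n=\varepsilon_n$ we have $\xi^\circ\boxtimes\pi_n=\xi\oplus\xi'$, where $\xi^\circ$ has the roots $\varepsilon_1\pm\varepsilon_n$. All points of $\cl(\xi^\circ)$ have rank two, so the only ascent among them is $\xi^\circ$. We also have $\xi'\notin\cl(\xi)$ and $\xi^\circ\mathbf T_n\subset\cl(\xi)$. Now \eqref{rec} gives $\cl(\xi)=\{\xi\}\cup\cl(\xi^\circ)\mathbf T_n$.

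\emph{Type $C_n$.} Write $\Psi=\{\varepsilon_a+\varepsilon_b\}$, with lowest root $2\varepsilon_1$ and compact simple roots $\alpha_a=\varepsilon_{a+1}-\varepsilon_a$. Put $\sigma(a)=b$ if $\varepsilon_a+\varepsilon_b\in S$, and $\sigma(a)=\infty$ if there is no such $b$. The label is a simple descent for $\alpha_a$ exactly when $\sigma(a+1)<\sigma(a)\ne a+1$.

So in our situation $\sigma(a)\le\sigma(a+1)$ unless $\sigma$ interchanges $a$ and $a+1$. Thus $\sigma$ is finite on an initial segment $\{1,\dots,k\}$ and is an involution of it. If $\sigma(1)=b>1$, then $\sigma(b)<\sigma(b-1)$, which forces $b=2$. Continuing, we see that $\sigma$ is a product of disjoint adjacent transpositions $(a,a+1)$.

Therefore $\xi$ is obtained from a standard label $(S_k,t^\circ)$ by one double ascent for each of these $a$. In the standard representation, the generator with weight $\varepsilon_a+\varepsilon_b$, $a\le k$, is a scalar if $a=b$ and is zero otherwise. Each ascent changes only the three generators with indices in $\{a,a+1\}$, and replaces them by a triple $Y_\pm$ acting on a new tensor factor. So the image of $\xi$ is the tensor product of the algebras $C^*(Y_\pm)$ and the algebra of the system on $\Psi_{k+1}$.

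The irreducible representations of $C^*(Y_\pm)$ are the identity and the characters $\tau_u(Y)$, $u\in\TT$, by the proof of Lemma~\ref{rankone}(4). Hence $\cl(\xi)$ consists of the labels obtained from $\xi$ by the following two operations. First, adjoin any label on $\Psi_{k+1}$. Second, replace any number of the short roots $\varepsilon_a+\varepsilon_{a+1}$ by $2\varepsilon_a,2\varepsilon_{a+1}$, with phases related as in Lemma~\ref{rankone}(3). This description does not involve $q$.
\end{proof}

\subsection{Proof of Theorem~\ref{qind}}
Let $\mathcal Q$ be the Calkin algebra of a separable infinite-dimensional Hilbert space, and let $J=[q_0,q_1]\subset(0,1)$. The next lemma is a version with parameters of the lifting lemma used in \cite{Nagy,G2}. The kernels are now allowed to vary with the additional parameter.

\begin{lem}\label{rigid}
Let $B$ and $\mathcal D\subset\mathcal Q$ be separable unital nuclear $C^*$-algebras, with $1_{\mathcal Q}\in\mathcal D$. Let $L$ be a compact metric space, and put $Y=J\times L$ and $E=C(Y,\cK)$. Let $\varphi:B\to C(Y,\mathcal D)$ be a unital $*$-homomorphism such that, for each $t\in L$, the kernel of $\varphi_{q,t}$ does not depend on $q$. Put $\psi_{q,t}=\varphi_{q_0,t}$. Then there is a unitary $U$ in the multiplier algebra $M(E)$ such that $\varphi=\mathrm{Ad}\,U\circ\psi$ in $M(E)/E$.
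\end{lem}
\begin{proof}
We use Gabe's uniqueness theorem \cite[Theorem F]{Gabe}. It states that two unital, nuclear, $Y$-full, strongly $\mathcal O_\infty$-stable homomorphisms from a separable, exact, lower semicontinuous $Y$-$C^*$-algebra to a unital $Y$-$C^*$-algebra are asymptotically unitarily equivalent if they have the same class in $KK_{\rm nuc}(Y)$. We check the hypotheses with target $C(Y,\mathcal Q)$.

To an open set $O\subset Y$ assign the ideals $C_0(O,\mathcal Q)$ and $B(O)=\bigcap_{y\notin O}\ker\varphi_y$. The smallest $O$ with $b\in B(O)$ is $O_b=\{y:\varphi_y(b)\ne0\}$, so the action on $B$ is lower semicontinuous. Since $\mathcal Q$ is simple, both $\varphi(b)$ and $\psi(b)$ generate the ideal $C_0(O_b,\mathcal Q)$. This is $Y$-fullness. The homotopy $\varphi_{q_0+s(q-q_0),t}$, $0\le s\le1$, is $Y$-equivariant, so the two classes agree.

By the Choi--Effros and Stinespring theorems, the inclusion $\iota:\mathcal D\to\mathcal Q$ is a direct summand of a trivial unital extension. By Voiculescu's theorem, $\iota$ absorbs two copies of that extension, and so it contains $\iota\oplus\iota$ as a summand. Hence $\mathcal D$ commutes with two isometries in $\mathcal Q$ that have orthogonal ranges. This gives strong $\mathcal O_\infty$-stability. Thus $\varphi$ and $\psi$ are asymptotically unitarily equivalent in $C(Y,\mathcal Q)\subset M(E)/E$.

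By \cite[Proposition 1.4]{PhW}, given a separable subalgebra of the asymptotic algebra $C_b([1,\infty),M(E)/E)/C_0([1,\infty),M(E)/E)$ and a subalgebra of constants in it, there is a homomorphism from the former to $M(E)/E$ that fixes these constants. Apply this to the algebra generated by $\varphi(B)$, $\psi(B)$ and the path of unitaries. We get a unitary $v\in M(E)/E$ with $\varphi=\mathrm{Ad}\,v\circ\psi$.

Restrict $v$ to $\{q_0\}\times L$ and extend the restriction constantly in $q$. The resulting unitary $v_0$ commutes with $\psi(B)$, so we may replace $v$ by $vv_0^*$. The index of $vv_0^*$ in $K_0(C(Y))\cong K_0(C(L))$ is zero. A unitary of index zero in the corona algebra of $C(Y)\otimes\cK$ lifts to a unitary multiplier \cite{Mi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qind}]
Let $B_m^q$ be the image of $\CD$ under $\bigoplus_{l\le m}\pi_{S^l}$. These are subalgebras of a $C^*$-algebra that does not depend on $q$. Let $\mathfrak B_m$ be the algebra of norm continuous functions $b$ on $J$ with $b(q)\in B_m^q$. The generators $z_\beta$ give such functions. By a partition of unity, they generate $\mathfrak B_m$ together with $C(J)$. With $S=S^m$ and $E=C(J\times\TT^S,\cK((\ell^2)^{\otimes d(S)}))$, equation \eqref{series} gives an exact sequence
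$$0\to E\to\mathfrak B_m\to\mathfrak B_{m-1}\to0 .$$

We show by induction on $m$ that there is a $C(J)$-linear isomorphism $C(J)\otimes B_m^{q_0}\to\mathfrak B_m$ whose fibre maps preserve labels. If $d(S)=0$, then $E$ is unital and is a direct summand, and the step is trivial. This covers $m=1$.

Otherwise let $\Theta$ be such an isomorphism for $m-1$. We may assume that its fibre at $q_0$ is the identity. The Busby map $\tau$ of the sequence takes values in $C(J\times\TT^S,\mathcal D)$, where $\mathcal D=\cT^{\otimes d(S)}/\cK$ is nuclear. Put $\varphi(b)=\tau(\Theta(1\otimes b))$ for $b\in B_{m-1}^{q_0}$.

The image of $\varphi_{q,t}$ is $\pi_{S,t}(\CD)/\cK$, whose spectrum is $\cl(S,t)\setminus\{(S,t)\}$. This set does not depend on $q$ by Proposition~\ref{top}, and $\Theta$ preserves labels. Hence $\ker\varphi_{q,t}$ does not depend on $q$, and Lemma~\ref{rigid} provides a unitary $U$.

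The $C(J)$-linear extension of $\psi$ is the Busby map of $C(J)\otimes B_m^{q_0}$, and $U$ commutes with $C(J)$. Write both extensions as pullbacks of $M(E)$ along their Busby maps. Then
$$(b,R)\mapsto(\Theta(b),URU^*)$$
is a $C(J)$-linear isomorphism between them. It preserves the old labels because $\Theta$ does. It preserves the new ones because it is implemented by a unitary at each point $(q,t)$. For the last $m$ we have $B_m^q=\CD$, and the theorem follows.
\end{proof}

\section{The Shilov Boundary}
\begin{proof}[Proof of Theorem~\ref{shilov}]
Let $\Lambda_k$ be the set of labels of rank at least $k$. By extension of pure states, the spectrum of the image of $\pi_S$ is $\bigcup_t\cl(S,t)$. So $\Lambda_k$ is closed. By Lemma~\ref{demazure}, $\Lambda_k\boxtimes\pi_i\subset\Lambda_k$.

A move in Lemma~\ref{rankone} changes $\{\gamma\in\Psi:\gamma\perp S\}$ by $s_i$ or not at all, so it preserves maximality. Every label is reached from a standard one by such moves. Hence $\Lambda_r$ is exactly the set of labels with $S$ maximal.

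Let $f$ be a matrix over $\Hol$. We claim that if $\xi$ has rank $k<r$, then
\begin{equation}\label{max}
\|\xi(f)\|\le\sup_{\eta\in\Lambda_{k+1}}\|\eta(f)\| .
\end{equation}
We prove this for all $f$ by induction on $d(\xi)$.

If $\xi=(S_k,t)$ is standard, it is given by the solution $F$ of a system on $\Psi_{k+1}$. Formula \eqref{mob} involves no adjoints of $W$. Therefore $\xi(f)=\sum_lC_l\otimes\zeta_Q^l$, where $\zeta_Q$ acts on the last tensor factor, which belongs to $\theta$. Dilating the contraction $\zeta_Q$ to a unitary gives
$$\|\xi(f)\|\le\sup_{u\in\TT}\|(\id\otimes\tau_u)\xi(f)\|.$$
The representation $(\id\otimes\tau_u)\circ\xi$ has the label $(S_k\cup\{\theta\},(t,u))$, of rank $k+1$. This gives \eqref{max}.

Otherwise $\xi\subset\xi^\circ\boxtimes\pi_i$, where $\xi^\circ$ has the same rank and smaller $d$. By induction, $\xi^\circ$ is completely contractive on the image of $\Hol$ in $A_{\Lambda_{k+1}}$. The coaction preserves holomorphic polynomials. So $\|\xi(f)\|$ is at most the norm of $(\id\otimes\pi_i)\delta_i(f)$ as a matrix over $A_{\Lambda_{k+1}}\otimes\cT$. Since $\Lambda_{k+1}\boxtimes\pi_i\subset\Lambda_{k+1}$, the claim follows.

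Iterating \eqref{max} shows that the quotient map onto $B=A_{\Lambda_r}$ is completely isometric on $\Hol$.

It remains to show that $B$ is minimal. The span of the $z_\beta$ and its conjugate are unitarizable $U_q\mathfrak k$-modules with one-dimensional weight spaces. Hence there are positive numbers $a_\beta,b_\beta$ such that
$$y=\sum_\beta a_\beta z_\beta z_\beta^*,\qquad y'=\sum_\beta b_\beta z_\beta^*z_\beta$$
are $U_q\mathfrak k$-invariant. The labels $(S_r,t)$ are characters, and they form a single $\mathbf T$-orbit. So $y$ takes the same value on all of them, and so does $y'$. These values are unchanged by $\boxtimes\pi_i$, and every label in $\Lambda_r$ is reached from some $(S_r,t)$. Thus $y$ and $y'$ are scalars in $B$.

Let $\pi$ be a representation of $B$, and let $\Phi$ be a unital completely positive map on $B$ that agrees with $\pi$ on the $z_\beta$. The Schwarz inequality gives
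$$\Phi(z_\beta z_\beta^*)\ge\pi(z_\beta z_\beta^*),\qquad\Phi(z_\beta^*z_\beta)\ge\pi(z_\beta^*z_\beta).$$
Since $\Phi(y)=\pi(y)$ and $\Phi(y')=\pi(y')$, all these inequalities are equalities. So the $z_\beta$ lie in the multiplicative domain of $\Phi$, and $\Phi=\pi$.

Hence every point of $\Lambda_r$ is a boundary representation. By Arveson's extension theorem, a boundary representation factors through every quotient that is completely isometric on $\Hol$. It follows that there are no other boundary representations, and that no proper quotient of $B$ is completely isometric on $\Hol$. Thus $B$ is the $C^*$-envelope.
\end{proof}

\end{document}
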